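\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsl}{\boldsymbol{l}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsgamma}{\boldsymbol{\gamma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gdisc}{D_{N,\bsgamma}^{\ast}}
\newcommand{\disc}{D_N^{\ast}}
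\newcommand{\maxu}{\max_{\emptyset\ne\uu\subseteq[s]}}

\begin{document}
\title{Korobov's $p$-sets: tractability without decay of the weights,
and exact exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a bound on the weighted star discrepancy of the $p$-sets of Korobov
and of Hua and Wang in which no logarithm of the number of points occurs. For
non-increasing product weights it gives polynomial tractability as soon as one
weight is less than $1$. Earlier results for these sets required polynomial
decay.

The $p$-sets achieve strong polynomial tractability if and only if the weights
have a positive polynomial decay rate $\kappa$. The $\varepsilon$-exponent of
the Hua--Wang set is exactly $2/\min(\kappa,1)$. For Korobov's two sets and
small $\kappa$ it is exactly $1/\kappa$, which is half of what the classical
exponential sum estimates give. Finally, an explicit inversive variant of the
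Hua--Wang set achieves strong polynomial tractability for all non-increasing
product weights for which any point sets do.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cX=\{\bsx_0,\ldots,\bsx_{N-1}\}$ be a multiset in $[0,1)^s$. Its
{\it star discrepancy} is
\[
\disc(\cX)=\sup_{\bsz\in[0,1]^s}
\left|\frac{\#\{n:\bsx_n\in[\bszero,\bsz)\}}{N}-z_1\cdots z_s\right|.
\]
By the Koksma--Hlawka inequality this number controls the error of the
quasi-Monte Carlo rule with nodes $\cX$; see \cite{Nie}. To model integrands
whose variables differ in importance, Sloan and Wo\'zniakowski \cite{SW}
attached weights to the projections of $\cX$. Write $[s]=\{1,\ldots,s\}$, and
let $\cX_\uu$ be the projection of $\cX$ onto the coordinates in
$\uu\subseteq[s]$.

\begin{defi}
The {\it weighted star discrepancy} of $\cX$ with respect to nonnegative weights
$\bsgamma=(\gamma_\uu)$ is
\[
\gdisc(\cX)=\maxu\gamma_\uu\,\disc(\cX_\uu).
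\]
\end{defi}

By {\it product weights} we always mean $\gamma_\uu=\prod_{j\in\uu}\gamma_j$
with $\gamma_1\ge\gamma_2\ge\cdots>0$. We measure their decay by
\[
\kappa=\sup\{\alpha\ge0:\gamma_j=O(j^{-\alpha})\},\qquad
\sigma=\sup\{\alpha\ge0:\gamma_j=O((\log 2j)^{-\alpha})\}.
\]
Thus $\kappa>0$ if and only if $\sum_j\gamma_j^t<\infty$ for some $t>0$, and
summable weights have $\kappa\ge1$.

\subsection*{Tractability}

We are concerned with the tractability achieved by a given construction. If
$\cX$ is a family of point sets, let $N_\cX(\varepsilon,s)$ be the least
cardinality of an $s$-dimensional member of the family whose weighted star
discrepancy is at most $\varepsilon$.

\begin{defi}
The family $\cX$ achieves {\it polynomial tractability} (PT) if there are
$C,\alpha,\tau\ge0$ with
\begin{equation}\label{eq:pt}
N_\cX(\varepsilon,s)\le Cs^\alpha\varepsilon^{-\tau}
\qquad\mbox{for all } s\in\NN,\ \varepsilon\in(0,1).
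\end{equation}
It achieves {\it strong polynomial tractability} (SPT) if $\alpha=0$ is
possible. The infimum of the $\tau$ that are possible with $\alpha=0$ is the
{\it $\varepsilon$-exponent} $\tau_\cX$.
\end{defi}

\subsection*{Results on the weighted star discrepancy}

The three $p$-sets $\cP,\cQ,\cR$ are defined in Section~\ref{sec:psets}, and
the precise statements follow in Section~\ref{sec:results}. For product weights
we show the following.
\begin{itemize}
\item If $\gamma_j\to0$, however slowly, then each $p$-set satisfies
$\gdisc\le c_{\bsgamma,\delta}(s/\sqrt N)^{1-\delta}$ for all
$\delta\in(0,1)$. Polynomial tractability needs only $\gamma_j<1$ for some $j$.
It holds, for instance, for the constant weights $\gamma_j=0.99$.
\item Each $p$-set achieves SPT if and only if $\kappa>0$. We have
$\tau_\cR=2/\min(\kappa,1)$ for all $\kappa>0$. Further,
$\tau_\cP=\tau_\cQ=\max(2,1/\kappa)$ if $\kappa\ge1$ or
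$0<\kappa\le\kappa_0$, where $\kappa_0>0$ is an absolute constant.
\item A variant $\cS$ of $\cR$, again explicit and independent of the weights,
achieves SPT whenever $\sigma>0$. For $\sigma=0$ no point sets achieve SPT.
\end{itemize}

Two questions remain open. The first is the value of $\tau_\cP$ and $\tau_\cQ$
for $\kappa_0<\kappa<1$, where our bounds do not meet. The second is PT when
$\gamma_j\ge1$ for all $j$. In that case
$\gdisc=\gamma_1\cdots\gamma_s\disc$, so this is the unweighted problem. We
prove that Weil's bound alone cannot give PT there.

\subsection*{Literature review}

Our starting point is the main result of \cite{DP15}, which we quote with
common constants for the three sets.

\begin{theorem}[Dick, Pillichshammer]\label{thm:DP15}
A $p$-set $\cX$ with $N$ points satisfies
\[
\gdisc(\cX)\le\frac3{\sqrt N}\maxu\gamma_\uu(\max\uu)(6\log p)^{|\uu|}.
\]
For product weights and $\delta>0$ one has
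$\gdisc(\cX)\le c_{\bsgamma,\delta}N^{-1/2+\delta}$ if $\sum_j\gamma_j<\infty$,
and $\gdisc(\cX)\le c_{\bsgamma,\delta}\,sN^{-1/2+\delta}$ if $\kappa>0$.
\end{theorem}

(In the arXiv version of \cite{DP15}, the proof of the last assertion bounds
$\max_\ell\prod_{j\le\ell}(4\gamma_j\log p)$ by $O(p^\delta)$, which fails for
$\gamma_j=j^{-1/2}$. We do not use that assertion. It is true, being a special
case of Theorem~\ref{thm:pt} below.)

The same authors recently returned to the $p$-sets in \cite{DP26}, which is
the closest earlier work. Using truncated inclusion--exclusion they obtained:

\begin{theorem}[Dick, Pillichshammer]\label{thm:DP26}
In the unweighted case each $p$-set satisfies
$N_\cX(\varepsilon,s)\le16\exp(50(1+\log s)(1+\log\varepsilon^{-1}))$. For
product weights with $\gamma_1\le1$ and $\kappa>0$ one has
$N_\cP(\varepsilon,s)\le\exp(c_{\bsgamma}(1+\log\varepsilon^{-1})^2)$.
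\end{theorem}

Both bounds are quasi-polynomial. Among other explicit constructions, the
Halton sequence achieves SPT for $\gamma_j=1/j$ by a result of Hinrichs,
Pillichshammer and Tezuka \cite{HPT}, and inversive point sets were studied in
\cite{DGPW}. Much more is known if existence suffices. The unweighted star
discrepancy is polynomially tractable \cite{HNWW}, and
\cite[Theorems~3 and~4]{Ais} contain the following.

\begin{theorem}[Aistleitner]\label{thm:Ais}
If $\gamma_j=O((\log 2j)^{-1/2})$, then there exist point sets achieving SPT.
If $\sigma=0$, then there are none.
\end{theorem}

Our proofs use several known ideas. Lemma~\ref{le:box} combines a truncation of
Smolyak type with the inclusion--exclusion argument of Even, Goldreich, Luby,
Nisan and Veli\v{c}kovi\'c \cite{EGLNV}, including their treatment of boxes of
small volume; see also \cite{CRS,DP26}. Majorants with small Fourier
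$\ell_1$-norm are standard for small-bias distributions \cite{DETT}.
Lemma~\ref{le:moment} combines Weil's bound with Mordell's moment method, as
used for binomials in \cite{Kar,CP}.

\section{Korobov's $p$-sets}\label{sec:psets}

Throughout, $p$ is a prime, $\{x\}$ is the fractional part of $x$, and
$e(x)=\exp(2\pi\mathrm{i}x)$. The {\it $p$-sets} are the following multisets;
see \cite[Section~4.3]{HW}. The first two are due to Korobov, the third to Hua
and Wang.
\begin{itemize}
\item $\cP=\cP_{p,s}$ consists of the $N=p$ points $(\{n^j/p\})_{j=1}^s$,
$0\le n<p$.
\item $\cQ=\cQ_{p^2,s}$ consists of the $N=p^2$ points $(\{n^j/p^2\})_{j=1}^s$,
$0\le n<p^2$.
\item $\cR=\cR_{p^2,s}$ consists of the $N=p^2$ points
$(\{ka^{j-1}/p\})_{j=1}^s$, $0\le a,k<p$.
\end{itemize}
We add a variant of $\cR$, which is not included in the term ``$p$-set''. List
the monic irreducible polynomials of degree at least $2$ over $\FF_p$ as
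$b_1,b_2,\ldots$, by degree and then lexicographically. They have no zeros in
$\FF_p$. A bar denotes the inverse modulo $p$.
\begin{itemize}
\item $\cS=\cS_{p^2,s}$ consists of the $N=p^2$ points
$(\{k\,\overline{b_j(a)}/p\})_{j=1}^s$, $0\le a,k<p$.
\end{itemize}
Like $\cR$, this is a union of $p$ lattice point sets. It borrows the inversion
from explicit inversive generators (cf.\ \cite{DGPW}), and the use of one
irreducible polynomial per coordinate from Niederreiter sequences \cite{Nie}.

\section{The weighted star discrepancy of the $p$-sets}\label{sec:results}

In this section $\cX$ is any of the three $p$-sets and $N$ is its number of
points. Constants never depend on $p$ or $s$. All proofs are in
Section~\ref{sec:proofs}. For $0<\omega<1$ put
\[
\theta(\omega)=\Big(1+10\log\frac1{1-\omega}\Big)^{-1}\in(0,1),
\]
so that $\theta(\omega)\to1$ as $\omega\to0$. We begin with general weights.

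\begin{theorem}\label{thm:general}
For arbitrary weights and every $\omega\in(0,1)$,
\begin{equation}\label{eq:main}
\gdisc(\cX)\le12\maxu\frac{\gamma_\uu}{\omega^{|\uu|}}
\left(\frac{\max\uu}{\sqrt N}\right)^{\theta(\omega)}.
\end{equation}
Moreover, with $L=\lceil\log_2\sqrt N\rceil$,
\begin{equation}\label{eq:binom}
\gdisc(\cX)\le\frac{10}{\sqrt N}\maxu\gamma_\uu(\max\uu)\binom{|\uu|+L}{|\uu|}.
\end{equation}
\end{theorem}

The binomial coefficient is at most $(3+3L/|\uu|)^{|\uu|}$. Hence
\eqref{eq:binom} replaces $\log p$ in Theorem~\ref{thm:DP15} by a quantity of
order $1+(\log p)/|\uu|$. We turn to product weights.

\begin{theorem}\label{thm:pt}
Let $\lim_j\gamma_j<\omega<1$ and put $c=12\prod_j\max(1,\gamma_j/\omega)$,
which is finite. Then
\[
\gdisc(\cX)\le c\left(\frac s{\sqrt N}\right)^{\theta(\omega)}
\qquad\mbox{and}\qquad
N_\cX(\varepsilon,s)\le4s^2\left(\frac c\varepsilon\right)^{2/\theta(\omega)}.
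\]
In particular, the $p$-sets achieve PT whenever $\gamma_j<1$ for some $j$. If
$\gamma_j\to0$, then $\theta(\omega)$ can be taken arbitrarily close to $1$.
\end{theorem}

\begin{theorem}\label{thm:spt}
Each $p$-set achieves SPT if and only if $\kappa>0$. In this case
\begin{equation}\label{eq:spt}
\gdisc(\cX)\le c_{\bsgamma,\delta}\,N^{-\min(\kappa,1)/2+\delta}
\qquad\mbox{for all }\delta>0,
\end{equation}
and
\[
\tau_\cR=\max\Big(2,\frac2\kappa\Big),\qquad
\max\Big(2,\frac1\kappa\Big)\le\tau_\cP,\tau_\cQ\le\max\Big(2,\frac2\kappa\Big).
\]
If $\kappa=0$, then \eqref{eq:pt} fails for $\cR$ whenever $\alpha<2$.
\end{theorem}

The last assertion shows that the factor $s^2$ in Theorem~\ref{thm:pt} is best
possible. The bound \eqref{eq:spt} can also be obtained by interpolating the
summable case of Theorem~\ref{thm:DP15} with the trivial bound $\disc\le1$,
which was exploited in a similar way in \cite{HPT}. It is sharp for $\cR$. The
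next theorem shows that for Korobov's two sets it is not sharp for any
$\kappa\in(0,1)$.

Call $p$ {\it rough} if every divisor $d\ge3$ of $p-1$ satisfies
$d\ge p^{1/5}$. For $p\ge3$ let $m_p$ be the quotient of $p-1$ by its largest
prime factor.

\begin{theorem}\label{thm:beyond}
There is an absolute constant $\kappa_0\in(0,1/4]$ such that the following
holds for product weights with $0<\kappa<1$ and for all $\delta>0$.
\begin{enumerate}
\item Let $\rho_1$ be the piecewise linear function with nodes $(0,0)$,
$(\kappa_0,\kappa_0)$, $(1,1/2)$. If $p$ is rough and $\cX\in\{\cP,\cQ\}$, then
$\gdisc(\cX)\le c_{\bsgamma,\delta}N^{-\rho_1(\kappa)+\delta}$. Moreover,
$\tau_\cP,\tau_\cQ\le1/\rho_1(\kappa)<2/\kappa$, and
\[
\tau_\cP=\tau_\cQ=\frac1\kappa\qquad\mbox{for }0<\kappa\le\kappa_0 .
\]
\item For every prime $p$,
\[
\gdisc(\cP)\le c_{\bsgamma,\delta}\,p^{-\rho_2(\kappa)+\delta},\qquad
\rho_2(\kappa)=\min\Big(\frac{2\kappa}3,\frac{1+8\kappa}{16},
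\frac{1+3\kappa}8\Big).
\]
\item For every prime $p\ge3$,
\[
\gdisc(\cP)\le c_{\bsgamma,\delta}\,m_p\,p^{-\rho_3(\kappa)+\delta},\qquad
\rho_3(\kappa)=\min\Big(\kappa,\frac{1+3\kappa}8\Big).
\]
\end{enumerate}
\end{theorem}

The Poisson--Dirichlet law for the prime factors of $p-1$, announced in the
preprint \cite{OAI}, implies that for each $\eta>0$ a positive proportion of
the primes have $m_p\le p^\eta$. Granting this, Point~3 gives
$\tau_\cP=1/\kappa$ for all $\kappa\le1/5$. None of our theorems depends on
\cite{OAI}.

The $p$-sets need polynomial decay because the powers of a residue repeat. The
set $\cS$ avoids this obstruction.

\begin{theorem}\label{thm:S}
If $\sigma>0$, then for all $\delta>0$
\[
\gdisc(\cS)\le c_{\bsgamma,\delta}\,N^{-\min(\sigma,1)/2+\delta}.
\]
Consequently, $\cS$ achieves SPT for all product weights for which some family
of point sets does.
\end{theorem}

The last theorem concerns the unweighted case. Related limitations of
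small-bias distributions on the Boolean cube are proved in \cite{DETT,BN}.

\begin{theorem}\label{thm:barrier}
Let $p\ge3$, let $m,d\in\NN$ with $d\ge m\max(2,p^{1/(2m)})$, and let
$s=\lceil32\log p\rceil+d$. There is a multiset
$\cY=\{\bsy_0,\ldots,\bsy_{p-1}\}$ in $\{0,1/p,\ldots,(p-1)/p\}^s$ such that
\begin{equation}\label{eq:fake}
\Big|\sum_{n=0}^{p-1}e(\bsh\cdot\bsy_n)\Big|\le(j-1)\sqrt p
\end{equation}
whenever $\bsh\in\ZZ^s\setminus p\ZZ^s$ and $j$ is the largest index with
$p\nmid h_j$, and yet
\[
D_p^\ast(\cY)\ge44^{-m}-p^{-1/2}.
\]
\end{theorem}

Inequality \eqref{eq:fake} is what Weil's bound says about $\cP$. For fixed $m$
and $p\to\infty$ we can take $s=O(p^{1/(2m)})$, while the discrepancy stays away
from zero. So no estimate $D_p^\ast\le Cs^Ap^{-c}$ with $c>0$ follows from
\eqref{eq:fake} alone. This does not exclude such an estimate for $\cP$ itself.

The table compares the conditions on product weights.
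\begin{center}\small
\begin{tabular}{l||c|c|c|c}
 & point set & PT if & SPT & $\varepsilon$-exponent\\ \hline\hline
Theorem~\ref{thm:DP15} & $\cP,\cQ,\cR$ & $\kappa>0$ &
 if $\sum_j\gamma_j<\infty$ & $\le2$\\
Theorems~\ref{thm:pt}, \ref{thm:spt} & $\cR$ & $\lim\gamma_j<1$ &
 iff $\kappa>0$ & $\max(2,2/\kappa)$\\
Theorems~\ref{thm:pt}--\ref{thm:beyond} & $\cP,\cQ$ & $\lim\gamma_j<1$ &
 iff $\kappa>0$ & $\max(2,1/\kappa)$ if $\kappa\notin(\kappa_0,1)$\\
Theorem~\ref{thm:S} & $\cS$ & $\sigma>0$ & iff $\sigma>0$ &
 $\le\max(2,2/\sigma)$
\end{tabular}
\end{center}

\section{The proofs}\label{sec:proofs}

\subsection{Auxiliary results}

The first lemma takes the place of the Erd\H{o}s--Tur\'an--Koksma inequality.
Let $\lambda$ be Lebesgue measure on the torus $(\RR/\ZZ)^d$, and write
$\|f\|_A=\sum_{\bsh}|\widehat f(\bsh)|$.

\begin{lemma}\label{le:box}
Let $\mu$ be an absolutely continuous probability measure on $(\RR/\ZZ)^d$ with
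$|\widehat\mu(\bsh)|\le\beta$ for all $\bsh\ne\bszero$. For every product of
arcs $I=I_1\times\cdots\times I_d$ and every $m\in\NN$,
\[
|\mu(I)-\lambda(I)|\le2\beta\binom{d+m}m+
\min\left\{2^{3-m}\binom{d+m}m,\ 9\exp(-m/10)\right\}.
\]
\end{lemma}

\begin{proof}
For $0<w\le1$ let $T_{c,w}$ be the $1$-periodization of the tent
$x\mapsto\max(0,1-|x-c|/w)$. Its integral is $w$. The Fourier coefficients of
$T_{0,w}$ are nonnegative, so $\|T_{c,w}\|_A=T_{0,w}(0)=1$. Put $T_{c,0}=0$.

Let the complement $J_j$ of $I_j$ be the arc from $c_j$ to $c_j+a_j$, where
$0\le a_j\le1$. Put $\phi_{j,0}=1$, and for $l\ge1$ and $w=a_j2^{-l}$ put
\[
\phi_{j,l}=\tfrac12\big(T_{c_j+w,w}+T_{c_j+a_j-w,w}\big),\qquad
\psi_{j,l}=T_{c_j,2w}+T_{c_j+a_j,2w}.
\]
These functions are nonnegative, and for $l\ge1$
\begin{equation}\label{eq:tents}
\|\phi_{j,l}\|_A\le1,\quad\|\psi_{j,l}\|_A\le2,\quad
\int\phi_{j,l}=a_j2^{-l},\quad\int\psi_{j,l}=4a_j2^{-l}.
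\end{equation}
Let $a_j>0$. By induction on $r\ge1$, the sum $\phi_{j,1}+\cdots+\phi_{j,r}$
vanishes outside $J_j$ and equals $\min(1,2^ry/a_j)$ on $J_j$, where $y$ is the
distance to the nearer end point. Hence, for all $r\ge1$ and almost everywhere,
\begin{equation}\label{eq:tail}
\Big|\one_{I_j}-1+\sum_{l=1}^{r-1}\phi_{j,l}\Big|\le\psi_{j,r}.
\end{equation}
For $r=1$ we use here that $\psi_{j,1}\ge1$ on $J_j$. If $a_j=0$, then
\eqref{eq:tail} is trivial.

For $\bsl\in\NN_0^j$ write $|\bsl|=l_1+\cdots+l_j$ and
$\phi_{\bsl}(\bsx)=\prod_{i\le j}\phi_{i,l_i}(x_i)$. Define $F_0=1$ and
\[
F_j=\sum_{\bsl\in\NN_0^j,\ |\bsl|<m}(-1)^{\#\{i:\,l_i>0\}}\phi_{\bsl},\qquad
R_j=\sum_{\bsl\in\NN_0^{j-1},\ |\bsl|<m}\phi_{\bsl}\,\psi_{j,m-|\bsl|}(x_j).
\]
By \eqref{eq:tail} with $r=m-|\bsl|$ we have
$|F_{j-1}\one_{I_j}(x_j)-F_j|\le R_j$. Telescoping gives, almost everywhere,
\[
|\one_I-F_d|=\Big|\sum_{j=1}^d\big(F_{j-1}\one_{I_j}(x_j)-F_j\big)
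\prod_{i>j}\one_{I_i}(x_i)\Big|\le R:=R_1+\cdots+R_d.
\]
The terms of $R$ correspond bijectively to the $\bsl\in\NN_0^d$ with
$|\bsl|=m$, the index $j$ being the last nonzero position. The terms of $F_d$
correspond to those with $|\bsl|<m$. Together there are $\binom{d+m}m$ terms,
so $\|F_d\|_A+\|R\|_A\le2\binom{d+m}m$. Since
$|\mu(f)-\lambda(f)|\le\beta\|f\|_A$, we obtain
\[
|\mu(I)-\lambda(I)|\le|\mu(F_d)-\lambda(F_d)|+\mu(R)+\lambda(R)
\le2\beta\binom{d+m}m+2\lambda(R).
\]
By \eqref{eq:tents},
\[
2\lambda(R)=2^{3-m}\sum_{|\bsl|=m}\ \prod_{j:\,l_j>0}a_j
\le2^{3-m}\binom{d+m}m,
\]
which proves the first bound.

For the second bound, suppose first that $\sum_ja_j\le m/10$. Insert the factor
$(3/4)^{|\bsl|-m}$ and extend the sum to all $\bsl\in\NN_0^d$. As
$\log(3/2)>2/5$, this yields
\[
2\lambda(R)\le8(2/3)^m\prod_{j=1}^d(1+3a_j)\le8\exp(-m/10).
\]
If $\sum_ja_j>m/10$, enlarge the arcs until this sum equals $m/10$. The
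resulting box $I'\supseteq I$ has $\lambda(I')\le\exp(-m/10)$. By the case
already treated, applied to $I'$, both $\mu(I)$ and $\lambda(I)$ lie between
$0$ and $2\beta\binom{d+m}m+9\exp(-m/10)$.
\end{proof}

Now let $\cX$ be one of $\cP,\cQ,\cR,\cS$. For nonempty $\uu,\vv\subseteq[s]$
define
\[
\beta_\vv=\max_{\bsh}\Big|\frac1N\sum_{\bsx\in\cX}
e\Big(\sum_{j\in\vv}h_jx_j\Big)\Big|,\qquad
B_\uu=\min\Big(1,\ \frac1p+\max_{\emptyset\ne\vv\subseteq\uu}\beta_\vv\Big).
\]
The first maximum is over integer vectors with $p\nmid h_j$ for {\it every}
$j\in\vv$.

\begin{lemma}\label{le:proj}
Let $d=|\uu|$, $m\in\NN$ and $0<\omega<1$. Then
\begin{align}
\disc(\cX_\uu)&\le2B_\uu\binom{d+m}m+
\min\left\{2^{3-m}\binom{d+m}m,\ 9\exp(-m/10)\right\},\label{eq:proj1}\\
\disc(\cX_\uu)&\le12\,\omega^{-d}B_\uu^{\theta(\omega)}.\label{eq:proj2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $B=B_\uu<1$. Let $\mu$ be the law of $\bsx+\bsy$ modulo $1$,
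where $\bsx$ is uniform on $\cX_\uu$ and $\bsy$ is independent and uniform on
$[0,1/p)^d$. Then $\widehat\mu(\bsh)=0$ if some $h_j$ is a nonzero multiple of
$p$. Hence Lemma~\ref{le:box} applies with $\beta=B-1/p$.

The proportion of the points of $\cX_\uu$ in $[\bszero,\bsz)$ lies between
$\mu(I^-)$ and $\mu(I^+)$, where
\[
I^-=\prod_j[1/p,z_j),\qquad I^+=\prod_j[0,\min(1,z_j+1/p)),
\]
and $I^-$ may be empty. Both volumes are within $d/p$ of $\prod_jz_j$. Since
$d\le\binom{d+m}m$, we get \eqref{eq:proj1}.

By the binomial theorem, $\binom{d+m}m\omega^d(1-\omega)^m\le1$. So
\eqref{eq:proj1} gives
\[
\omega^d\disc(\cX_\uu)\le2B(1-\omega)^{-m}+9\exp(-m/10),
\]
and this also holds trivially for $m=0$. Write $\theta=\theta(\omega)$ and take
$m=\lfloor10\theta\log(1/B)\rfloor$. Then $(1-\omega)^{-m}\le B^{\theta-1}$ and
$\exp(-m/10)\le\exp(1/10)B^\theta$. Finally, $2+9\exp(1/10)<12$.
\end{proof}

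The next lemma collects the classical estimates; cf.\ \cite{HW,DP15}. We use
Weil's bound \cite{Weil}: if $f\in\FF_p[x]$ has degree $j$ with $1\le j<p$,
then $|\sum_{x\in\FF_p}e(f(x)/p)|\le(j-1)\sqrt p$.

\begin{lemma}\label{le:weil}
For the three $p$-sets we have $B_\uu\le(\max\uu)/\sqrt N$.
\end{lemma}

\begin{proof}
We may assume $\max\uu<p$. As $1/p\le1/\sqrt N$, it suffices to show
$\beta_\vv\le(j-1)/\sqrt N$ for $j=\max\vv<p$. Let
$f(x)=\sum_{l\in\vv}h_lx^l$. For $\cP$ the claim is Weil's bound. For $\cQ$,
the congruence $f(t+pk)\equiv f(t)+pkf'(t)\pmod{p^2}$ gives
\begin{equation}\label{eq:stat}
\frac1{p^2}\sum_{n=0}^{p^2-1}e\Big(\frac{f(n)}{p^2}\Big)
=\frac1p\sum_{t:\ p\mid f'(t)}e\Big(\frac{f(t)}{p^2}\Big),
\end{equation}
where $t$ runs through any complete residue system modulo $p$. The last sum has
at most $j-1$ terms. For $\cR$, summation over $k$ shows that the normalized
sum is $1/p$ times the number of zeros of $\sum_lh_la^{l-1}$ in $\FF_p$. This
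number is at most $j-1$.
\end{proof}

\begin{lemma}\label{le:transfer}
Let $w_j\ge1$ satisfy $w_j\gamma_j\to0$, and let $A\ge1$ and $0\le\rho\le1/2$.
If $B_\uu\le AN^{-\rho}\prod_{j\in\uu}w_j$ for all $\uu$, then
$\gdisc(\cX)\le cAN^{-\rho+\delta}$ for every $\delta>0$. Here $c$ depends only
on $\delta$ and on the sequence $(w_j\gamma_j)$.
\end{lemma}

\begin{proof}
Choose $\omega$ with $\theta(\omega)\ge1-\delta$. By \eqref{eq:proj2},
\[
\gamma_\uu\disc(\cX_\uu)\le12AN^{-\rho+\delta}
\prod_{j\ge1}\max(1,w_j\gamma_j/\omega),
\]
and only finitely many factors differ from $1$.
\end{proof}

Put $\Pi_\vv=\prod_{j\in\vv}j$. For $\alpha\ge0$ and $0\le\rho\le1/2$, call the
pair $(\alpha,\rho)$ {\it admissible} with constant $A\ge1$ if
\begin{equation}\label{eq:adm}
\beta_\vv\le A\,\Pi_\vv^{\alpha}N^{-\rho}\qquad\mbox{for all }\vv.
\end{equation}
In that case $B_\uu\le2A\Pi_\uu^\alpha N^{-\rho}$, and Lemma~\ref{le:transfer}
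with $w_j=j^\alpha$ gives
\begin{equation}\label{eq:admrate}
\gdisc(\cX)\le c_{\bsgamma,\alpha,\delta}\,A\,N^{-\rho+\delta}
\qquad\mbox{if }\alpha<\kappa.
\end{equation}
Taking geometric means shows that a convex combination of admissible pairs is
admissible, with the largest of their constants. By Lemma~\ref{le:weil}, the
pairs $(0,0)$ and $(1,1/2)$ are admissible with constant $1$ for all three
$p$-sets.

\subsection{The proofs of Theorems~\ref{thm:general} and~\ref{thm:pt}}

\begin{proof}
Insert Lemma~\ref{le:weil} into Lemma~\ref{le:proj}. Then \eqref{eq:proj2}
gives \eqref{eq:main}. Taking $m=L$ in \eqref{eq:proj1} gives \eqref{eq:binom},
because $2^{3-L}\le8/\sqrt N$.

The first bound in Theorem~\ref{thm:pt} follows from \eqref{eq:main} and
$\max\uu\le s$. It is at most $\varepsilon$ once
$N\ge x:=s^2(c/\varepsilon)^{2/\theta(\omega)}$. By Bertrand's postulate,
$[x,4x]$ contains both a prime and the square of a prime.
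\end{proof}

\subsection{The proof of Theorem~\ref{thm:spt}}

\begin{proof}
The pairs $(\alpha,\alpha/2)$ with $0\le\alpha\le1$ are admissible. If
$\kappa>0$, take $\alpha$ slightly below $\min(\kappa,1)$ in
\eqref{eq:admrate}. This proves \eqref{eq:spt}, and with Bertrand's postulate
we get SPT and $\tau_\cX\le\max(2,2/\kappa)$.

For the lower bounds, consider first the second coordinate. For $\cQ$ and $\cR$
it vanishes for a proportion at least $1/p$ of the points. For $\cP$ and odd
$p$, the mean of $e(x_2)$ is a normalized Gauss sum, of modulus $p^{-1/2}$. By
Koksma's inequality this modulus is at most $2\pi\disc(\cP_{\{2\}})$. For $p=2$
we have $\disc(\cP_{\{2\}})=1/2$. In all cases
$\gdisc(\cX)\ge\gamma_2/(2\pi\sqrt N)$ for $s\ge2$, so $\tau_\cX\ge2$.

Next let $M=p$ for $\cP$ and $\cR$, and $M=p^2$ for $\cQ$. We claim that
\begin{equation}\label{eq:lower}
\gdisc(\cX)\ge\tfrac14\min(1,\gamma_1)\,\gamma_M\qquad\mbox{if }s\ge M.
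\end{equation}
For $\cP$ and $\cQ$, the coordinate with index $\varphi(M)$ (Euler's function)
takes only the values $0$ and $1/M$. So it has discrepancy at least $1/2$. For
$\cR$, the $p$th coordinate is either $0$ or equal to the first. So
$[0,1/2)^2$ contains at least half of $\cR_{\{1,p\}}$. This proves
\eqref{eq:lower}.

Suppose that \eqref{eq:pt} holds, where we may assume $\tau>0$. Take
$\varepsilon=c_1\gamma_s$, where $c_1>0$ satisfies $c_1\gamma_1<1$ and
$c_1<\frac14\min(1,\gamma_1)$. By \eqref{eq:lower}, a $p$-set with
$\gdisc\le\varepsilon$ has $M>s$. Thus $N>s^\ell$, where $\ell=1$ for $\cP,\cQ$
and $\ell=2$ for $\cR$. It follows that
$s^\ell\le Cs^\alpha(c_1\gamma_s)^{-\tau}$ for all $s$, and hence
\[
\kappa\ge(\ell-\alpha)/\tau.
\]
With $\alpha=0$ we see that SPT forces $\kappa>0$ and $\tau_\cX\ge\ell/\kappa$.
With $\ell=2$ and $\alpha<2$ we get the last assertion.
\end{proof}

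\subsection{The proof of Theorem~\ref{thm:beyond}}

The estimate of Lemma~\ref{le:weil} is trivial once $\max\vv\ge\sqrt N$,
whereas we need cancellation almost up to $\Pi_\vv=N$. It has to be uniform in
the number of monomials. The key observation is that if $\Pi_\vv<N$, then all
elements of $\vv$ except the largest are less than $\sqrt N$.

We use three published results. Write
$G_j(b)=p^{-1}\sum_{x\in\FF_p}e(bx^j/p)$. Below, $C$ denotes absolute
constants.
\begin{itemize}
\item[(F1)] There is an absolute $\nu\in(0,1/4]$ with the following property.
If $q\in\{p,p^2\}$, if $H$ is a subgroup of $(\ZZ/q\ZZ)^\ast$ with
$|H|\ge q^{1/10}$, and if $p\nmid b$, then
$|\sum_{t\in H}e(bt/q)|\le C|H|q^{-\nu}$. This is due to Bourgain, Glibichuk
and Konyagin \cite{BGK} for $q=p$, and to Bourgain and Chang \cite{BC} for
$q=p^2$; see also \cite{Bou}.
\item[(F2)] If $p\nmid b$, then
$|G_j(b)|\le C\min(j^{5/8}p^{-3/8},j^{3/8}p^{-1/4})$ (Heath-Brown and Konyagin
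\cite[Theorem~1]{HBK}).
\item[(F3)] For large $x$ there are $\gg x/(\log x)^2$ primes $p\le x$ such
that $(p-1)/2$ has no prime factor below $((p-1)/2)^{1/4}$ (Heath-Brown
\cite[Lemma~1]{HB}).
\end{itemize}
All sufficiently large primes in (F3) are rough. Hence, for each $\eta>0$ and
all large $x$, the interval $[x,x^{1+\eta}]$ contains a rough prime.

\begin{lemma}\label{le:moment}
Let $1\le i<j<p$, let $g\in\FF_p[x]$ have degree $i$, let $h\in\FF_p$, and put
\[
\beta=\Big|\frac1p\sum_{x\in\FF_p}e\Big(\frac{hx^j+g(x)}p\Big)\Big|,\qquad
d=\gcd(j,p-1).
\]
Then for every integer $r\ge2$
\begin{equation}\label{eq:moment}
\beta^{2r}\le\frac{2i}{\sqrt p}\sum_{b\in\FF_p}|G_j(b)|^{2r}+\frac{2ij}p.
\end{equation}
Moreover,
\begin{equation}\label{eq:two}
\beta^5\le\frac{6ij}p\quad\mbox{if }d\le p^{1/3},\qquad\qquad
\beta^2\le\frac{2ij}{p^{2/3}}\quad\mbox{if }d>p^{1/3}.
\end{equation}
\end{lemma}

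\begin{proof}
Let $\epsilon_l=1$ for $l\le r$ and $\epsilon_l=-1$ for $r<l\le2r$, and put
\[
V=\Big\{\bsx\in\FF_p^{2r}:\sum_l\epsilon_lx_l^j=0\Big\},\qquad
W_r=\Big\{\bsx\in V:\sum_l\epsilon_lx_l^i=0\Big\}.
\]
Sum the $2r$th power over all values of $h$. Orthogonality and the invariance
of $V$ under dilations give
\[
(p\beta)^{2r}\le p\sum_{\bsx\in V}e\Big(\frac1p\sum_l\epsilon_lg(x_l)\Big)
=p\sum_{\bsx\in V}\frac1{p-1}\sum_{t\in\FF_p^\ast}
e\Big(\frac1p\sum_l\epsilon_lg(tx_l)\Big).
\]
For $\bsx\notin W_r$ the polynomial in $t$ has degree exactly $i$. By Weil's
bound the average over $t$ then has modulus at most
$i\sqrt p/(p-1)\le2i/\sqrt p$. Thus
\begin{equation}\label{eq:VW}
(p\beta)^{2r}\le p\Big(\frac{2i}{\sqrt p}|V|+|W_r|\Big).
\end{equation}
Orthogonality also gives $|V|=p^{2r-1}\sum_b|G_j(b)|^{2r}$ and
\[
|W_r|=\frac1{p^2}\sum_{b,c\in\FF_p}
\Big|\sum_{x}e\Big(\frac{bx^j+cx^i}p\Big)\Big|^{2r}\le p^{2r-4}|W_2|.
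\]
The count of $W_2$ is classical; cf.\ \cite{CP}. Let $1\le n<p$. Over the
algebraic closure, the curve $x^n+y^n=c$ is irreducible and misses the origin
if $c\ne0$, and it is a union of lines through the origin if $c=0$. So for
$(c,c')\ne(0,0)$ the curves $x^i+y^i=c$ and $x^j+y^j=c'$ have no common
component. By B\'ezout's theorem they meet in at most $ij$ points. Apply this
with $c=x_3^i+x_4^i$ and $c'=x_3^j+x_4^j$. The case $c=c'=0$ accounts for at
most $(ip)^2$ quadruples. Hence $|W_2|\le2ijp^2$, and \eqref{eq:moment} follows
from \eqref{eq:VW}.

Let $d\le p^{1/3}$. For $b\ne0$ we have $|G_j(b)|=|G_d(b)|\le d/\sqrt p$. Also
$\sum_b|G_j(b)|^2=p^{-1}\#\{(x,y):x^j=y^j\}\le d$. Therefore
$\sum_b|G_j(b)|^4\le1+d^3/p\le2$, and \eqref{eq:moment} gives
$\beta^4\le4i/\sqrt p+2ij/p$. Multiplying by $\beta\le\min(1,j/\sqrt p)$ we get
$\beta^5\le6ij/p$.

Let $d>p^{1/3}$. Following Akulinichev \cite{Aku}, replace $x$ by $\zeta x$ and
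average over the $\zeta\in\FF_p$ with $\zeta^d=1$. This leaves $x^j$ unchanged,
so the Cauchy--Schwarz inequality gives
\[
\beta^2\le\frac1{d^2}\sum_{\zeta,\zeta'}\frac1p\sum_x
e\Big(\frac{g(\zeta x)-g(\zeta'x)}p\Big)\le\frac id+\frac i{\sqrt p}.
\]
Indeed, the proportion of pairs with $\zeta^i=\zeta'^i$ is at most $i/d$, and
Weil's bound applies to the other pairs. The right side is at most
$2ip^{-1/3}$, and $j\ge d>p^{1/3}$.
\end{proof}

\begin{lemma}\label{le:rough}
There is an absolute $\kappa_0\in(0,1/4]$ such that, for rough $p$ and
$\cX\in\{\cP,\cQ\}$,
\[
\beta_\vv\le C(\Pi_\vv/N)^{\kappa_0}\qquad\mbox{for all }\vv.
\]
\end{lemma}

\begin{proof}
We may assume $\Pi:=\Pi_\vv<N/4$. Let $f(x)=\sum_{l\in\vv}h_lx^l$ with
$p\nmid h_l$ for all $l\in\vv$. Let $j=\max\vv$. If $|\vv|\ge2$, let $i$ be the
second largest element of $\vv$, so that $i^2<ij\le\Pi$.

\smallskip\noindent{\it The set $\cP$.}
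Since $j<p/4$, the group of $j$th powers in $\FF_p^\ast$ has more than two
elements. By roughness it has at least $p^{1/5}$. So (F1) gives
$|G_j(b)|\le Cp^{-\nu}$ for $b\ne0$, which settles the case $|\vv|=1$. With
$r=\lceil1/(2\nu)\rceil\ge2$ it also gives $\sum_b|G_j(b)|^{2r}\le C$. For
$|\vv|\ge2$ we now get from \eqref{eq:moment}
\[
\beta_\vv^{2r}\le C\Big(\frac i{\sqrt p}+\frac{ij}p\Big)\le C(\Pi/p)^{1/2}.
\]

\smallskip\noindent{\it The set $\cQ$.}
Let $\Gamma$ be the subgroup of order $p-1$ of $(\ZZ/p^2\ZZ)^\ast$. Reduction
modulo $p$ maps it isomorphically onto $\FF_p^\ast$. By roughness, (F1) applies
to every subgroup of $\Gamma$ with more than two elements. Use \eqref{eq:stat}
with the residue system $\Gamma\cup\{0\}$. The term $t=0$ contributes at most
$N^{-1/2}$, so it remains to bound
\[
\Sigma=\frac1p\Big|\sum_{t\in Z}e\Big(\frac{f(t)}{p^2}\Big)\Big|,\qquad
Z=\Big\{t\in\Gamma:\sum_{l\in\vv}lh_lt^l\equiv0\pmod p\Big\}.
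\]
We may assume $Z\ne\emptyset$. Note that $i<p$. There are four cases.
\begin{enumerate}
\item $\vv=\{j\}$. Then $p\mid j$ and $Z=\Gamma$. The power $t^j$ runs
uniformly over a subgroup of order $(p-1)/\gcd(j/p,p-1)\ge p(p-1)/j>2$. So
$\Sigma\le CN^{-\nu}$.

\item $|\vv|\ge2$ and $p\mid j$. The congruence defining $Z$ has degree exactly
$i$, so $|Z|\le i$.

\item $|\vv|\ge3$ and $p\nmid j$. The congruence reads $t^j\equiv g(t)$, where
$g\in\FF_p[x]$ has degree $i$ and contains a second monomial, of degree $i'<i$.
If $t$ and $\zeta t$ both lie in $Z$, then $g(\zeta t)\equiv\zeta^jg(t)$. For
given $\zeta\in\Gamma$ this has at most $i$ solutions $t$, unless it is a
polynomial identity. An identity requires $\zeta^{i-i'}=1$, which holds for at
most $i$ values of $\zeta$. Summing over $\zeta$ gives $|Z|^2\le2ip$.

\item $\vv=\{i,j\}$ and $p\nmid j$. Then $Z=t_0K$ is a coset of
$K=\{t\in\Gamma:t^{j-i}=1\}$, and $|K|=\gcd(j-i,p-1)$. If $p\mid j-i$, then
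$|Z|\le j/p$. Suppose that $p\nmid j-i$ and $|Z|>2i$. For $t\in K$ we have
$f(t_0t)\equiv f(t_0)t^i\pmod{p^2}$. Since $t_0\in Z$,
\[
jf(t_0)\equiv(j-i)h_it_0^i\not\equiv0\pmod p.
\]
The power $t^i$ runs uniformly over a subgroup of order at least $|K|/i>2$. So
$\Sigma\le CN^{-\nu}$.
\end{enumerate}
In every case, either $\Sigma\le CN^{-\nu}$ or $|Z|\le\max(2\sqrt{ip},j/p)$.
In the latter event
\[
\Sigma\le\max\big(2(i^2/N)^{1/4},\,j/N\big)\le2(\Pi/N)^{1/4}.
\]
The lemma follows for both sets with $\kappa_0=1/(4r)\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Each $\rho_k$ is continuous and piecewise linear on $[0,1]$, with end nodes
$(0,0)$ and $(1,1/2)$. It suffices to show that its interior nodes are
admissible. Then so is $(\alpha,\rho_k(\alpha))$ for every $\alpha\in[0,1]$,
and we take $\alpha$ slightly below $\kappa$ in \eqref{eq:admrate}.

1. For rough $p$, the node $(\kappa_0,\kappa_0)$ is admissible by
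Lemma~\ref{le:rough}. The remark after (F3) then gives
$\tau_\cP,\tau_\cQ\le1/\rho_1(\kappa)$. For $\kappa\le\kappa_0$ this matches
the lower bound in Theorem~\ref{thm:spt}.

In Points 2 and 3 we verify \eqref{eq:adm} for each $\vv$ separately. We may
assume $\Pi_\vv<p$. Put $j=\max\vv$ and $d=\gcd(j,p-1)$.

2. The interior nodes are $(3/8,1/4)$ and $(1/2,5/16)$. If $|\vv|=1$, use the
second bound in (F2) for the first node, and the geometric mean of the two
bounds for the second. Let $|\vv|\ge2$. If $d\le p^{1/3}$, then \eqref{eq:two}
gives \eqref{eq:adm} for $(1/5,1/5)$. Hence \eqref{eq:adm} holds for
$(\alpha,(1+3\alpha)/8)$ with $1/5\le\alpha\le1$, and both nodes lie on or
below this segment. If $d>p^{1/3}$, then \eqref{eq:two} gives \eqref{eq:adm}
for $(1/2,1/3)$. Hence it holds for $(\alpha,2\alpha/3)$ with
$0\le\alpha\le1/2$, and again both nodes lie on or below the segment.

3. We show that $(1/5,1/5)$ is admissible with constant $2m_p$. This is trivial
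if $m_p>p^{1/3}$. It is also trivial if $j$ is divisible by the largest prime
factor of $p-1$, since then $m_p\Pi_\vv\ge p-1$. Otherwise
$d\le m_p\le p^{1/3}$. Now $\beta_\vv\le m_p/\sqrt p$ if $|\vv|=1$, and
\eqref{eq:two} applies if $|\vv|\ge2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:S}}

\begin{proof}
Summation over $k$ shows that the normalized sum in the definition of
$\beta_\vv$ is $1/p$ times the number of zeros in $\FF_p$ of
\[
\sum_{j\in\vv}h_j\prod_{l\in\vv\setminus\{j\}}b_l.
\]
This polynomial is not divisible by any $b_j$ with $j\in\vv$, so it is nonzero.
Its degree is at most $\sum_{j\in\vv}\deg b_j-2$. Hence
$B_\uu\le p^{-1}\sum_{j\in\uu}\deg b_j$.

The number of monic irreducible polynomials of degree $r$ over $\FF_p$ is at
least $p^r/(2r)\ge2^{r/2-2}$; see \cite[Section~19.2]{Sho}. Therefore
$\deg b_j\le v_j:=2\log_2j+5$. Since $v_j\ge2$, we obtain
$B_\uu\le N^{-1/2}\prod_{j\in\uu}v_j$. For $0<\alpha<\min(\sigma,1)$ it follows
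that
\[
B_\uu\le B_\uu^\alpha\le N^{-\alpha/2}\prod_{j\in\uu}v_j^\alpha,
\qquad\mbox{and}\qquad v_j^\alpha\gamma_j\to0.
\]
Lemma~\ref{le:transfer}, with $\alpha$ close to $\min(\sigma,1)$, proves the
bound, and Bertrand's postulate gives SPT. The last assertion follows from
Theorem~\ref{thm:Ais}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:barrier}}

\begin{proof}
Put $a=m/d\le1/2$, $\phi=\one_{[1-a,1)}-a$ and $\eta=2^{-m}\exp(-m)$. On
$[0,1)^d$ define
\[
w(\bsx)=1+\eta\sum_{i=0}^m(-1)^{m-i}\binom mi
\prod_{l=1}^d\Big(1-\frac im\phi(x_l)\Big).
\]
Each product has integral $1$ and takes values between $0$ and
$(1+a)^d\le\exp(m)$. So $w$ is a probability density. Let $\bsx$ have density
$w$, and put $\bsz=(\lfloor px_l\rfloor/p)_{l=1}^d$.

Suppose that $\bsh\in\ZZ^d$ has exactly $r\ge1$ entries not divisible by $p$.
For each of them, the function $\chi_l(x)=e(h_l\lfloor px\rfloor/p)$ has mean
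zero, and so $|\int\phi\chi_l|\le a$. We find
\[
\mathbb{E}\,e(\bsh\cdot\bsz)=\eta\sum_{i=0}^m(-1)^{m-i}\binom mi
\Big(-\frac im\Big)^r\prod_{l:\,p\nmid h_l}\int_0^1\phi\chi_l.
\]
The sum over $i$ is an $m$th difference and vanishes for $r<m$. For $r\ge m$
its modulus is at most $2^m$. Hence
\begin{equation}\label{eq:bias}
|\mathbb{E}\,e(\bsh\cdot\bsz)|\le a^m\le p^{-1/2}.
\end{equation}

On $I=[0,1-a)^d$, the sum defining $w$ is the $m$th difference, with step
$1/m$, of $F(t)=(1+at)^d$. It equals $m^{-m}F^{(m)}(\xi)$ for some
$\xi\in[0,1]$, which is at least $m^{-m}(ad/2)^m=2^{-m}$. Also
$\lambda(I)=(1-a)^d\ge4^{-m}$, and $\bsx\in I$ implies $\bsz\in I$. So
\begin{equation}\label{eq:excess}
\mathbb{P}(\bsz\in I)-\lambda(I)\ge\eta\,8^{-m}\ge44^{-m}.
\end{equation}

Let $s_0=\lceil32\log p\rceil$. Form $\bsy_n$ by appending an independent copy
of $\bsz$ to the $n$th point of $\cP_{p,s_0}$. For $j\le s_0$, inequality
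\eqref{eq:fake} is Weil's bound if $j<p$, and it is trivial if $j\ge p$.

For $j>s_0$, the sum in \eqref{eq:fake} consists of $p$ independent terms of
modulus $1$. By \eqref{eq:bias} its mean has modulus at most $\sqrt p$.
Hoeffding's inequality for the real and imaginary parts shows that
\eqref{eq:fake} fails with probability at most
\[
4\exp(-(j-2)^2/4)\le4\exp(-j^2/8)\le4p^{-4j}.
\]
For given $j$ there are fewer than $p^j$ vectors $\bsh$ modulo $p$. So the
total failure probability is less than $1/2$.

By Chebyshev's inequality, with probability at least $3/4$ the proportion of
the $\bsy_n$ in $[0,1)^{s_0}\times I$ is within $p^{-1/2}$ of
$\mathbb{P}(\bsz\in I)$. Some outcome therefore has both properties, and
\eqref{eq:excess} completes the proof.
\end{proof}

\end{document}
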